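\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\GRID}{\mathtt{GRID}}
\newcommand{\HORN}{\mathtt{HORN}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Descriptive complexity for minimal time\\ of cellular automata in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grandjean and Grente characterized the three real-time classes of one-dimensional cellular automata by three Horn logics with two variables, which match three placements of a word on a square grid. We extend their theorem to any number of variables and to all straight placements. The class of languages decided by a grid of dimension $d$ depends only on a triple of integers $(\ell,r,c)$ with sum $d$. Apart from linear time, and up to reversal, each of these classes is captured by a Horn logic and is a real-time class of cellular automata of dimension $d-1$. We also determine the inclusions: the class $(\ell,r,c)$ is contained in the class $(\ell',r',c')$ if $(\ell-\ell')^++(r-r')^+\le c'-c$. The converse holds unconditionally when $c'=0$, and in all cases under the Strong Exponential Time Hypothesis.
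\end{abstract}

\section{Introduction}

\subsection{Descriptive complexity and real time}

A cellular automaton (CA) works in \emph{real time} if it answers as soon as every input letter can have influenced its output cell. Such a deadline makes programming delicate. It is therefore useful to have a logic whose formulas all compile into real-time automata and which defines every real-time language.

Following the characterization of linear time by Bacquey, Grandjean and Olive~\cite{BGO}, Grandjean and Grente~\cite{GG} (see also~\cite{GGT}) found three such logics:
\begin{align*}
\texttt{pred-ESO-HORN}&=\GRID_1=\mathtt{RealTime_{CA}},\\
\texttt{incl-ESO-HORN}&=\GRID_2=\mathtt{Trellis},\\
\texttt{pred-dio-ESO-HORN}&=\GRID_3=\mathtt{RealTime_{IA}}.
\end{align*}
They are fragments of existential second-order Horn logic with two first-order variables. The middle terms are the classes decided by a square grid circuit that receives its input on a side, on the diagonal opposite to the output corner, or on the diagonal through that corner. IA stands for \emph{iterative array}, a CA with sequential input.

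\subsection{What lies beyond the three placements?}

These equalities suggest three questions.
\begin{enumerate}
\item Which logics and automata correspond to each other when there are more variables?
\item Which classes arise when the word lies on an arbitrary segment, in a grid of any dimension?
\item Which of these classes contain which?
\end{enumerate}

Some cases are known. Grente and Grandjean~\cite{GG21} gave a logic for real-time one-way CA of dimension two. Ito, Inoue and Wang~\cite{IIW} and Terrier~\cite{T06} related one family of multidimensional real-time classes to alternating multihead automata. Cole~\cite{Cole} proved that real-time IA gain power with each dimension. For one-dimensional CA, several placements are known to be equivalent~\cite{CC}, and Poupet~\cite{Poupet} classified the neighborhoods. We know of no earlier classification that covers all dimensions and all straight placements.

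\subsection{Logics and grid circuits for all placements}

Place a word along a segment in a grid of dimension $d\ge2$, and compare its two ends with the output site. Let $\ell$ be the number of coordinates in which the first letter agrees with the output, let $r$ be the number in which the last letter does, and let $c=d-\ell-r$. We call $(\ell,r,c)$ the \emph{type} of the placement.

Section~\ref{sec:prelim} defines a standard placement of each type, whose class is denoted $\GRID(\ell,r,c)$. For $r\ge1$ it also defines a logic $\HORN(\ell,r,c)$ with $\ell$ \emph{left variables}, $r$ \emph{right variables} and $c$ \emph{clocks}. Exchanging $\ell$ and $r$ reverses the languages, and $\GRID(0,0,d)$ turns out to be linear time. The first theorem covers all the remaining types.

\begin{theorem}\label{th:char}
For every type with $r\ge1$, $\HORN(\ell,r,c)=\GRID(\ell,r,c)$. If $\ell=c=0$, this is the real-time class of IA of dimension $d-1$. Otherwise it is the real-time class of CA of dimension $d-1$ with parallel input and a suitable simplex as neighborhood.
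\end{theorem}

The three equalities of~\cite{GG} are the case $d=2$. The table locates some familiar classes.

\begin{center}
\begin{tabular}{ll}
\hline
Type & Class\\
\hline
$(0,1,1)$, $(1,1,0)$, $(0,2,0)$ & $\mathtt{RealTime_{CA}}$, $\mathtt{Trellis}$, $\mathtt{RealTime_{IA}}$\\
$(0,k+1,0)$ & real-time IA of dimension $k$\\
$(0,k,1)$ & real-time CA of dimension $k$, von Neumann neighborhood\\
$(0,1,k)$ & real-time CA of dimension $k$, Moore neighborhood\\
$(0,0,k+1)$ & linear-time CA of dimension $k$\\
\hline
\end{tabular}
\end{center}

The second theorem says that the list of grid classes is complete. We prove it for general \emph{geometries}, in which the dependencies between sites may span any pointed rational cone. Each geometry has a \emph{signature}, made of five integers.

\begin{theorem}\label{th:inv}
Two geometries with the same signature decide the same class of languages. In particular, every placement of type $(\ell,r,c)$ yields $\GRID(\ell,r,c)$.
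\end{theorem}

For the third question, write $t^+=\max(t,0)$ and put
\[
(\ell,r,c)\preceq(\ell',r',c')\quad\iff\quad(\ell-\ell')^++(r-r')^+\le c'-c .
\]
This order is generated by two operations: adding a variable, and turning a left or right variable into a clock. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} asserts that for every $\theta>0$ there is a $q$ such that $q$-SAT with $N$ variables cannot be solved in time $O(2^{(1-\theta)N})$.

\begin{theorem}\label{th:order}
If $(\ell,r,c)\preceq(\ell',r',c')$, then $\GRID(\ell,r,c)\subseteq\GRID(\ell',r',c')$. The converse holds whenever $c'=0$. Under SETH, it holds for all types.
\end{theorem}

Thus the classes $\GRID(\ell,r,0)$ form, unconditionally, a strict hierarchy with two parameters. Cole's hierarchy is its border $\ell=0$, and trellis automata are its point $(1,1)$. Under SETH, the grids of dimension $d$ give exactly $\binom{d+2}{2}$ classes.

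\medskip
\emph{Structure of the paper:} Section~\ref{sec:prelim} introduces the circuits and the logics, with a programming example. Section~\ref{sec:normal} normalizes circuits and proves Theorem~\ref{th:inv}. Sections~\ref{sec:equiv} and~\ref{sec:order} prove Theorems~\ref{th:char} and~\ref{th:order}. Section~\ref{sec:conc} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Words are nonempty and are written $w=w_0\dots w_n$. When a word is given to a circuit or an automaton, its first and last letters are marked as such. Throughout, $d\ge2$. For a set $\Delta$ of vectors, $\N\Delta$ denotes the monoid that it generates.

\subsection{Grid circuits and their geometries}

\begin{definition}[geometry]
A \emph{geometry} is a triple $G=(C,a,b)$. Here $C\subset\R^d$ is a convex cone that is generated by finitely many rational vectors and contains no line, and $a\ne b$ are rational vectors of $C$ such that $a+b$ is interior to $C$. Put $e=a-b$. The \emph{input site} of the letter $w_t$ is $te$, and the \emph{output site} is $o=na$.
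\end{definition}

The displacement to the output is thus $na$ from the first letter and $nb$ from the last. The \emph{future} of a site $p$ is $p+C$ and its \emph{past} is $p-C$. A \emph{height} is a rational linear form $\tau$ that is positive on $C\setminus\{0\}$.

\begin{definition}[circuit]
A \emph{$G$-circuit} consists of a finite set $Q$ of states with a quiescent state, a set of accepting states, a finite set $\Delta\subset C\setminus\{0\}$ of rational \emph{steps}, and a local rule $f$. Its run on $w$ is the unique map $\sigma:\Q^d\to Q$ that is quiescent at all sites of sufficiently low height and satisfies
\[
\sigma(p)=f\bigl(\mathrm{in}(p),(\sigma(p-v))_{v\in\Delta}\bigr).
\]
Here $\mathrm{in}(te)=w_t$ for $0\le t\le n$, and $\mathrm{in}(p)$ is a blank elsewhere. On a blank and quiescent states, $f$ must return the quiescent state. The word is accepted if $\sigma(o)$ is accepting. The class of languages accepted by $G$-circuits is denoted $\LL(G)$.
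\end{definition}

The state of a site depends only on the letters in its past. The class $\LL(G)$ is closed under complement. Translating by $-ne$ shows that $\LL(C,b,a)$ consists of the reversals of the languages of $\LL(C,a,b)$; we call this \emph{mirror symmetry}. If a circuit marks a set $X$ of sites, then with one more bit of state it can mark $X+\N\Gamma$, for any finite set $\Gamma$ of steps. We call this a \emph{signal} issued from $X$.

\begin{definition}[signature and type]
Let $F_a$ and $F_b$ be the smallest faces of $C$ that contain $a$ and $b$, and let $F_0=F_a\cap F_b$. Let $E_a,E_b,E_0$ be their linear spans. The \emph{signature} of $G$ is
\[
\bigl(d,\ \dim E_a,\ \dim E_b,\ \dim(E_a\cap E_b),\ \dim E_0\bigr).
\]
The geometry is \emph{cubic} if $E_a+E_b=\R^d$ and $E_a\cap E_b=E_0$. Its \emph{type} is then $(d-\dim E_a,\ d-\dim E_b,\ \dim E_0)$, and the type determines the signature.
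\end{definition}

A \emph{placement} on a grid is a geometry whose cone is an orthant. It is cubic, and $\ell$ and $r$ are the numbers of zero coordinates of $a$ and of $b$. A geometry in which $a$ or $b$ is interior to $C$ is also cubic, whatever its cone.

\begin{definition}[standard placement]
Write points as $p=(x,y,z)\in\R^\ell\times\R^r\times\R^c$, and let $C=\{x\le0,\ y\ge0,\ z\ge0\}$. If $\ell+r\ge1$, let $a=(\mathbf0,\mathbf1,\mathbf1)$ and $b=(-\mathbf1,\mathbf0,\mathbf1)$. If $\ell=r=0$, let $a=\mathbf2$ and $b=\mathbf1$. We put $\GRID(\ell,r,c)=\LL(C,a,b)$.
\end{definition}

The \emph{unit steps} $\varepsilon_1,\dots,\varepsilon_d$ are the signed coordinate vectors that generate this cone. Suppose $\ell+r\ge1$. The letter $w_t$ lies at the point where all $x_i$ and $y_j$ equal $t$ and $z=\mathbf0$. The integer sites that are both in the future of some letter and in the past of $o$ form the set
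\[
\Omega=\{(x,y,z)\in\{0,\dots,n\}^d:\ x_i\le y_j\text{ for all }i,j\}.
\]

\subsection{Our logics}

A word is viewed as a structure with domain $\{0,\dots,n\}$, letter predicates $Q_s$, predicates $\mathtt{min}$ and $\mathtt{max}$, the successor and predecessor functions, and the order. Fix a type with $r\ge1$. The first-order variables are the coordinates of $p$: the left variables $x_i$, the right variables $y_j$ and the clocks $z_k$. A \emph{shift} is an integer vector $v$ of the standard cone. Passing from $p$ to $p-v$ can only increase the left variables and decrease the others.

\begin{definition}[Horn logics]
A formula of $\HORN(\ell,r,c)$ has the form $\exists\mathbf R\,\forall p\,\psi$, where $\mathbf R$ is a tuple of $d$-ary predicates and $\psi$ is a conjunction of clauses
\[
p\in\Omega\land\delta_1\land\dots\land\delta_k\to\delta_0 .
\]
The conclusion $\delta_0$ is $\bot$ or an atom $R(p)$ with $R\in\mathbf R$. Each hypothesis is one of the following:
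\begin{itemize}
\item a literal $(\lnot)\mathtt{min}(\xi)$ or $(\lnot)\mathtt{max}(\xi)$, for any variable $\xi$;
\item $\xi=\xi'$ or $\xi<\xi'$, for two \emph{comparable} variables;
\item $Q_s(\xi)$, together with the condition that $\xi$ \emph{may read};
\item $S(\pi(p-v))\land p-v\in\Omega$, for $S\in\mathbf R$, a shift $v$ and an \emph{admissible} permutation $\pi$ of the arguments.
\end{itemize}
In the \emph{inclusion logics} ($\ell\ge1$), two variables are comparable if both or neither are clocks. A variable may read if it is a largest left variable or a smallest right variable. A permutation is admissible if it preserves the three groups of variables.

In the \emph{predecessor logics} ($\ell=0$), all variables are comparable and all permutations are admissible. A variable may read if at least $r$ of the $d$ variables, itself included, are greater than or equal to it.
\end{definition}

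The same notation is used for the class of languages defined. In $\HORN(0,1,c)$ every variable reads freely, whereas in $\HORN(0,d,0)$ only a smallest one does.

\subsection{Using our logics for programming: counter games}

The following device extends Terrier's alternating one-counter automata~\cite{T03}. A \emph{counter game of type $(\ell,r)$} is an alternating machine with a finite control. If $r\ge1$, it has a right head, which starts on the last letter, moves only leftwards and owns $r-1$ counters. If $\ell\ge1$, it has a left head, which starts on the first letter, moves only rightwards and owns $\ell-1$ counters.

The counters start at $0$, stay nonnegative and can be tested for $0$. A counter changes only when its head moves, and then by at most $1$. A branch fails if the heads cross or leave the word. A word is accepted if there is a finite accepting computation tree.

\begin{lemma}\label{lem:game}
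If $r\ge1$, the complement of the language of a counter game of type $(\ell,r)$ belongs to $\HORN(\ell,r,0)$.
\end{lemma}

\begin{proof}
Let $x_1$ and $y_1$ be the positions of the heads, and let $x_1-x_i$ and $y_j-y_1$ ($i,j\ge2$) be the counters. The initial position is $o$. A counter never exceeds the number of moves of its head, so all reachable positions lie in $\Omega$. A move of the right head decreases $y_1$ by $1$ and every other $y_j$ by $0$, $1$ or $2$. It is therefore a shift, and so is a move of the left head. The heads may read, and zero tests are comparisons. Hence Horn clauses define the predicates $R_q(p)$, meaning that the machine accepts from state $q$ at position $p$. It remains to add the clause $p=o\land R_{q_0}(p)\to\bot$, where $q_0$ is the initial state.
\end{proof}

\section{Normalizing circuits}\label{sec:normal}

We need three transformations. Grouping, linear deformation and transport of the input are classical tools for space-time diagrams; see for instance~\cite{CC,CF}.

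\begin{lemma}[grouping]\label{lem:group}
Let $\Lambda\subset\Q^d$ be a lattice of rank $d$ that contains $a$ and $b$, and let $\Delta_0$ be a finite set of steps with $\N\Delta_0=C\cap\Lambda$. Every language of $\LL(C,a,b)$ is accepted by a circuit whose set of steps is $\Delta_0$.
\end{lemma}

\begin{proof}
Take a circuit with steps $\Delta$ and run $\sigma$. Choose an integer $q\ge1$ with $q\Delta\subset\Lambda$, and let $W=\{\sum_{v\in\Delta}k_vv:\ k_v\in\{0,\dots,q-1\}\}$. In the new circuit, a site $p\in\Lambda$ stores $\mathrm{in}(p)$ and the states $\sigma(p-\omega)$ for $\omega\in W$.

For $\omega\in W$ and $v\in\Delta$, the vector $\omega+v$ lies in $W$ or in $W+qv$. So $\sigma(p-\omega-v)$ is stored at $p$ or at $p-qv$. The symbol $\mathrm{in}(p-\omega)$ is blank if $\omega\notin\Lambda$, and otherwise it is stored at $p-\omega$. The entries at $p$ can therefore be computed, in order of decreasing height of $\omega$, using finitely many steps of $C\cap\Lambda$. Each of these steps is a sum of vectors of $\Delta_0$, and the intermediate sites relay the required states.
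\end{proof}

\begin{lemma}[deformation]\label{lem:lin}
Let $T$ be an invertible rational linear map, and let $C'$ be a pointed rational polyhedral cone with $TC\subseteq C'$. Then $\LL(C,a,b)\subseteq\LL(C',Ta,Tb)$.
\end{lemma}

\begin{proof}
Replace every step $v$ by $Tv$.
\end{proof}

\begin{lemma}[transport]\label{lem:move}
Let $(C,a,b)$ and $(C,a,b_1)$ be geometries. Suppose that $a-b_1$ and $b-b_1$ belong to $C$, and that the points $a,b,b_1$ are not collinear. Then $\LL(C,a,b_1)\subseteq\LL(C,a,b)$.
\end{lemma}

\begin{proof}
Send each letter $w_t$ from its site $t(a-b)$ with step $b-b_1$. From the first letter, issue a signal with step $a-b_1=(a-b)+(b-b_1)$. The vectors $a-b$ and $b-b_1$ are independent. So the letters follow distinct lines, and $w_t$ meets the signal at $t(a-b_1)$ and nowhere else. Use these meeting points as the input sites of the simulated circuit. The output site is $na$ in both geometries.
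\end{proof}

\subsection*{Proof of Theorem~\ref{th:inv}}

Let $G=(C,a,b)$ and $G'=(C',a',b')$ have the same signature. Primes denote the objects attached to $G'$. It suffices to prove $\LL(G)\subseteq\LL(G')$. Applying mirror symmetry to both geometries if necessary, we are in one of three cases:
\begin{enumerate}
\item[(i)] $a$ and $b$ are on the boundary of $C$;
\item[(ii)] $a$ is interior and $b$ is on the boundary;
\item[(iii)] $a$ and $b$ are interior.
\end{enumerate}
The same case holds for $G'$. In cases (i) and (ii), we first flatten $C$ into $C'$ and then perturb the map to make it invertible.

\medskip\noindent\textbf{1) Flattening.}
Fix a height $\tau$ for $C$. Choose rational linear forms $\lambda_a,\lambda_b$ that are nonnegative on $C$ and whose zero sets in $C$ are $F_a$ and $F_b$. Since $a+b$ is interior, we can normalize so that $\lambda_b(a)=1$, and in case (i) also $\lambda_a(b)=1$. In case (ii), $\lambda_a=0$.

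Choose a small rational vector $q$ in the relative interior of $F_0'$; it is $0$ if $F'_0=\{0\}$. In case (ii), where $F_0'=F_b'$, take for $q$ a small positive multiple of $b'$. Then $a'-\tau(a)q$ and $b'-\tau(b)q$ lie in the relative interiors of $F_a'$ and $F_b'$. Define
\[
T_0v=\lambda_b(v)\,\bigl(a'-\tau(a)q\bigr)+\lambda_a(v)\,\bigl(b'-\tau(b)q\bigr)+\tau(v)\,q .
\]
We have $T_0a=a'$. The vector $b_1=T_0b$ equals $b'$ in case (i) and $\tau(b)q$ in case (ii).

Let $v\in C\setminus\{0\}$. According as $v$ belongs to $F_0$, to $F_a\setminus F_b$, to $F_b\setminus F_a$ or to neither face, $T_0v$ lies in the relative interior of $F_0'$, $F_a'$, $F_b'$ or $C'$. For the last alternative, note that a face containing $T_0v$ contains $F_a'$ and $F_b'$, hence the interior point $a'+b'$.

\medskip\noindent\textbf{2) Perturbing.}
There is an invertible rational map $T_1$ that sends $E_0,E_a,E_b$ onto $E_0',E_a',E_b'$, with $T_1a=a'$ and $T_1b=b_1$. To construct it, take a basis of $E_0$, which in case (ii) contains $b$ if $b\ne0$. Extend it to a basis of $E_a\cap E_b$. Extend the latter to a basis of $E_a$ that contains $a$, and to a basis of $E_b$ that in case (i) contains $b$. This is possible because $a\notin E_b$, and $b\notin E_a$ in case (i). Complete the union to a basis of $\R^d$. Do the same for $G'$ with $a'$ and $b_1$. As the signatures agree, the two bases match, and they define $T_1$.

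Let $T=(1-\theta)T_0+\theta T_1$. For each generator $v$ of $C$, the vector $T_1v$ lies in the span of the face found in step~1. So $TC\subseteq C'$ for all small $\theta>0$. The determinant of $T$ is a polynomial in $\theta$ that is nonzero at $1$. Hence $T$ is invertible for some small rational $\theta>0$, and Lemma~\ref{lem:lin} gives $\LL(G)\subseteq\LL(C',a',b_1)$.

This settles case (i), and case (ii) when $b'=0$. In the rest of case (ii), $b_1$ is a small positive multiple of $b'$, and the interior point $a'$ is not on the line $\R b'$. Lemma~\ref{lem:move} then gives $\LL(C',a',b_1)\subseteq\LL(G')$.

\medskip\noindent\textbf{3) The interior case.}
In case (iii), choose a height with $\tau(a)\ne\tau(b)$. By mirror symmetry we may assume $\tau(a)>\tau(b)$. Consider the linear maps $T$ for which the following vectors are interior to $C'$: the images of the generators of $C$, and
\[
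Ta-Tb,\qquad b'-Tb,\qquad b'-Ta,\qquad a'-Ta .
\]
These maps form an open set, which contains $v\mapsto\theta\tau(v)a'$ for small $\theta>0$.

We also require that $T$ be invertible, that $Ta,Tb,b'$ be not collinear, and that $Ta,a',b'$ be not collinear. Since $d\ge2$, each requirement fails only on a proper algebraic subset. So some rational $T$ meets them all. Lemma~\ref{lem:lin}, Lemma~\ref{lem:move} and the mirror image of Lemma~\ref{lem:move} give in turn
\[
\LL(G)\subseteq\LL(C',Ta,Tb)\subseteq\LL(C',Ta,b')\subseteq\LL(C',a',b').
\]
This proves Theorem~\ref{th:inv}.\qed

\section{Equivalence between our logics and CA complexity classes}\label{sec:equiv}

\subsection{Logical characterization of the grid classes}

Fix a type with $r\ge1$ and its standard placement. The next proof takes three ideas from~\cite{GG}: postponing the contradiction, folding the domain, and computing under each hypothesis about the extremal values.

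\begin{lemma}\label{lem:hg}
$\HORN(\ell,r,c)\subseteq\GRID(\ell,r,c)$.
\end{lemma}

\begin{proof}
\textbf{1) Simplifying the clauses.}
Replace the conclusion $\bot$ by a new atom $R_\bot(p)$, and add clauses that propagate $R_\bot$ along the unit steps. Every point of $\Omega$ is joined to $o$ by unit steps within $\Omega$. So the word satisfies the formula if and only if $R_\bot(o)$ is false in the least model of the new clauses.

If $p$ and $p-v$ belong to $\Omega$, so do the points of any path of unit steps between them. With auxiliary predicates, we may therefore assume that every atom on $\mathbf R$ in a hypothesis has the form $S(\pi p)$ or $S(p-\varepsilon_i)$.

\medskip\noindent\textbf{2) Computing the local information.}
A signal issued from all the letters, with all the unit steps, tells each $p\in\Omega$ which of the sites $p-\varepsilon_i$ belong to $\Omega$. In particular it decides $\mathtt{min}(z_k)$.

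Let $\xi,\xi'$ be comparable variables. The shifts whose coordinates satisfy $\xi\le\xi'$ form a finitely generated monoid. Issue a signal with its generators as steps, from all the letters if $\ell\ge1$ and from the first letter if $\ell=0$. At the sources we have $\xi=\xi'$. So the signal marks exactly the points of $\Omega$ where $\xi\le\xi'$. All comparisons are thus available.

Spread each letter $w_t$ along all the unit steps except that of $y_j$. In $\Omega$, it reaches exactly the points where $y_j=t$ and $y_j$ is a smallest right variable. Do the same for each $x_i$. As the end letters are marked, this also decides $\mathtt{min}(y_j)$ and $\mathtt{max}(x_i)$.

If $\ell=0$, also send $w_t$ along the axis of each clock $z_k$ until $z_k=y_1$, and from there spread it along all the other unit steps. It reaches exactly the points where $z_k=t\le y_1,\dots,y_r$.

\medskip\noindent\textbf{3) Folding the domain.}
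Call $p$ \emph{sorted} if its coordinates are nonincreasing within each of the three groups (for $\ell\ge1$) or throughout (for $\ell=0$). Every orbit of admissible permutations contains one sorted point, and $o$ is sorted. By step~2, a sorted site knows the letter of every variable that may read.

A sorted site $p$ is put in charge of all the atoms $R(\pi p)$. If $\pi p-\varepsilon_j\in\Omega$, its sorted rearrangement has the form $p-\varepsilon_i$. The index $i$ and the rearranging permutation are determined by the comparisons at $p$.

\medskip\noindent\textbf{4) Processing the remaining literals.}
Only $\mathtt{min}(x_i)$, $\mathtt{max}(y_j)$ and $\mathtt{max}(z_k)$ are still unknown. Their values are given by the set $H(p)$ of coordinates in which $p$ agrees with $o$. Note that $H(p-\varepsilon_i)=H(p)\setminus\{i\}$.

For every set $H$ of coordinates, a sorted site $p$ computes a table $A_H(p)$. This is the least set of atoms $R(\pi p)$ that is closed under the instances of the clauses at the points $\pi p$. In these instances, the unknown literals are evaluated according to $H$, and the atoms in the charge of $p-\varepsilon_i$ are looked up in $A_{H\setminus\{i\}}(p-\varepsilon_i)$. This is a finite local rule.

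By induction on the height, $A_{H(p)}(p)$ is the restriction of the least model to the orbit of $p$. The set $H(o)$ consists of all the coordinates, so the output site knows which table to consult.
\end{proof}

\begin{lemma}\label{lem:gh}
$\GRID(\ell,r,c)\subseteq\HORN(\ell,r,c)$. Moreover, it suffices to use \emph{normal} formulas: they have no permutations and no shifts longer than a unit step, they read letters only at input sites, and they conclude $\bot$ only at $o$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group}, take a circuit with unit steps. Introduce a predicate $R_q$ for each state $q$. At a point $p\in\Omega$, the comparisons and the literals on $\mathtt{min}$ and $\mathtt{max}$ determine whether $p$ is an input site, which marks its letter bears, and which of the sites $p-\varepsilon_i$ lie in $\Omega$. The other sites $p-\varepsilon_i$ are quiescent.

Write one clause for each such case, each letter (at an input site, where $y_1$ may read it), and each choice of states for the predecessors in $\Omega$. Its conclusion is $R_q(p)$, where $q$ is given by the local rule. In the least model, $R_q(p)$ holds if and only if $\sigma(p)=q$. Finally, add $p=o\land R_q(p)\to\bot$ for each rejecting state $q$.
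\end{proof}

\begin{remark}
For $d=2$, our logics contain the normal forms of \cite[Lemmas~1 and~2]{GG}. Conversely, our normal formulas can be written in the logics of~\cite{GG}, where the order is definable by clauses. So $\GRID(0,1,1)$, $\GRID(1,1,0)$ and $\GRID(0,2,0)$ are exactly the three classes of~\cite{GG}, although we mark the end letters and do not bound the space.
\end{remark}

\subsection{Characterization by cellular automata}\label{sec:ca}

Consider CA on $\Z^k$ with a quiescent state and a finite neighborhood $\mathcal N$. Identify the cell $\xi$ at time $t$ with the site $(t,\xi)$. The steps are then $\Delta_0=\{(1,-\nu):\nu\in\mathcal N\}$. Let $C$ be the cone that they generate. Call $\mathcal N$ \emph{normal} if $C$ has dimension $k+1$ and $\N\Delta_0=C\cap\Z^{k+1}$. The Moore and von Neumann neighborhoods are normal.

By Lemma~\ref{lem:group}, the CA with a normal neighborhood accept exactly $\LL(C,a,b)$, where $a$ and $b$ record the input mode and the deadline. If this geometry is cubic, Theorem~\ref{th:inv} identifies the class. Let the output cell be $0$, let $\mathbf i=(1,0,\dots,0)\in\Z^k$, and suppose first that $0$ is interior to the convex hull of $\mathcal N$.
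\begin{itemize}
\item A real-time IA has $a=(1,0)$ and $b=0$. Its type is $(0,k+1,0)$.
\item With parallel input on the cells $0,\mathbf i,\dots,n\mathbf i$ and deadline $n$, we have $a=(1,0)$ and $b=(1,-\mathbf i)$. If $\mathbf i$ is in the relative interior of a proper face of dimension $j$ of the hull, the deadline is minimal and the type is $(0,k-j,j+1)$. We have $j=0$ for the von Neumann neighborhood and $j=k-1$ for the Moore neighborhood.
\item With the same neighborhoods and deadline $\kappa n$, for an integer $\kappa\ge2$, both $a=(\kappa,0)$ and $b=(\kappa,-\mathbf i)$ are interior. The type is $(0,0,k+1)$.
\end{itemize}
This justifies the table of the introduction.

\begin{proof}[Proof of Theorem~\ref{th:char}]
After Lemmas~\ref{lem:hg} and~\ref{lem:gh} and the first item above, it remains to give a neighborhood for each type with $r\ge1$ and $\ell+c\ge1$.

Let $K=c+\max(\ell,r)$, and let $\Delta_0$ be the set of vectors of $\N^d$ with coordinate sum $K$. Choose $a,b\in\Delta_0$ with $\ell$ and $r$ zero coordinates respectively, and with no common zero. If $r\ge\ell$, then $a$ is a $0$-$1$ vector; otherwise $b$ is. In both cases $e=a-b$ has a coordinate $\pm1$. So $e$ can serve as the first basis vector of the lattice $Z\cong\Z^{d-1}$ of integer vectors with sum $0$.

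Take $Z$ as the set of cells and the simplex $\mathcal N=a-\Delta_0$ as the neighborhood. Identify the cell $\xi$ at time $t$ with the site $\xi+ta$. A CA with input on the cells $0,e,\dots,ne$ and output on the cell $0$ at time $n$ is then a circuit with steps $\Delta_0$ for the placement $(\R_{\ge0}^d,a,b)$. The set $\Delta_0$ generates all the vectors of $\N^d$ whose sum is divisible by $K$. By Lemma~\ref{lem:group} and Theorem~\ref{th:inv}, these CA accept exactly $\GRID(\ell,r,c)$.

The deadline $n$ is minimal. Indeed, if $b_i=0$, then every vector of $\mathcal N$ has $i$th coordinate at most $a_i=e_i$, and $e_i>0$.
\end{proof}

\section{Comparing the classes}\label{sec:order}

\subsection{The inclusions}

The next lemma and its mirror image give the first assertion of Theorem~\ref{th:order}.

\begin{lemma}
Increasing one of $\ell,r,c$ by $1$ can only enlarge $\GRID(\ell,r,c)$. If $r\ge1$, then $\GRID(\ell,r,c)\subseteq\GRID(\ell,r-1,c+1)$.
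\end{lemma}

\begin{proof}
By Theorem~\ref{th:inv}, we may use any placements of the required types on the positive orthant. Start from a placement $(C,a,b)$ of type $(\ell,r,c)$.

Add a coordinate in which $a$ and $b$ take the values $(a_0,b_0)=(0,1)$, $(1,0)$ or $(1,1)$. Copy each letter upwards along the new axis, and let each level run the old circuit on the copies that it receives. The letter $w_t$ enters at level $t(a_0-b_0)\le na_0$. So the level of the output receives the whole word and computes the right answer.

For the second assertion, let $b_i=0$. If some $b_j$ is positive, apply Lemma~\ref{lem:lin} to the map that adds the $j$th coordinate to the $i$th. If $b=0$, then $a$ is interior, and Lemma~\ref{lem:move} gives $\LL(C,a,0)\subseteq\LL(C,a,\varepsilon_i)$.
\end{proof}

\subsection{Changing the ends of a word}

All our separations come from the following lemma. Its first part extends the counting arguments of Cole~\cite{Cole} for IA and of Terrier~\cite{T96} for trellis automata. Given a language $L$, nonempty sets $U\subseteq\Sigma^g$ and $V\subseteq\Sigma^h$ with $g,h\ge1$, and a word $m$, put
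\[
\rho_m=\{(u,v)\in U\times V:\ umv\in L\}.
\]

\begin{lemma}\label{lem:cut}
Let $L\in\GRID(\ell,r,c)$. The constants below depend only on $L$ and the type.
\begin{enumerate}
\item[(a)] If $c=0$, the number of distinct relations $\rho_m$ is $2^{O(B)}$, where
\[
B=\ell\,g^{\ell-1}h^r\,|V|+r\,g^\ell h^{r-1}\,|U| .
\]
\item[(b)] Given $U$, $V$ and $m$, with $n+1=g+|m|+h$, one can compute $\rho_m$ in time
\[
(gh\log n)^{O(1)}\bigl(n^d+|U|\,n^{r+c}+|V|\,n^{\ell+c}+|U||V|\,n^c\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a circuit with unit steps for the standard placement. If $\ell=r=0$, simulate it for each pair $(u,v)$ on its $O(n^d)=O(n^c)$ relevant sites.

Otherwise, call a site \emph{left} if all its $x_i$ are less than $g$, and \emph{right} if all its $y_j$ are greater than $n-h$. An empty condition counts as true. A site that is not left has no left site and no letter of $u$ in its past. The same holds for right sites and $v$.

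In $\Omega$ there are $O(n^d)$ sites in all, $O(g^\ell n^{r+c})$ left sites, $O(h^rn^{\ell+c})$ right sites, and $O(g^\ell h^rn^c)$ sites that are both. Evaluate once the sites that are neither left nor right. Evaluate once per $u$ those that are only left, and once per $v$ those that are only right. Evaluate the others once per pair. This proves (b).

Now let $c=0$. The sites of $\Omega$ that are both left and right form a box of $g^\ell h^r$ sites, which contains $o$. Any input site in the box holds a letter of $u$ or $v$, at a position relative to $o$ that does not depend on $m$. The box has $\ell g^{\ell-1}h^r$ external predecessors with some $x_i=g$, and their states do not depend on $u$. It has $rg^\ell h^{r-1}$ external predecessors with some $y_j=n-h$, and their states do not depend on $v$. The former states for every $v$ and the latter for every $u$ make a list of $B$ states, and this list determines $\rho_m$.
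\end{proof}

\subsection{Unconditional separations}

By Lemmas~\ref{lem:game} and~\ref{lem:hg}, closure under complement and mirror symmetry, the language of any counter game of type $(\ell,r)$ belongs to $\GRID(\ell,r,0)$. In all the games below, only the behavior on well-formed words matters.

\begin{lemma}\label{lem:sep}
The following hold for all types of the indicated forms:
\begin{enumerate}
\item $\GRID(0,1,1)\not\subseteq\GRID(\ell,r,0)$;
\item $\GRID(1,1,0)\not\subseteq\GRID(\ell,0,0)$;
\item $\GRID(0,k,0)\not\subseteq\GRID(\ell,r,0)$ if $k\ge2$ and $r<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode a relation $\rho=\{(u_1,v_1),\dots,(u_j,v_j)\}\subseteq U\times V$ by the word
\[
m=[\ \#u_1\$v_1\ \#u_2\$v_2\ \cdots\ \#u_j\$v_j\ \#\ ] .
\]
In each case we give a language of the first class for which every subset of $U\times V$ occurs as some $\rho_m$. If this language were in the second class, Lemma~\ref{lem:cut}(a) would give $|U||V|=O(B)$.

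\smallskip
1) Let $U=V=\{0,1\}^g$. Two heads start on the last letter and move leftwards. The first goes to the end of a guessed entry $u_i\$v_i$. Moving together, they check that $v_i=v$. The second then goes to the end of $u$, and they check that $u_i=u$. In $\HORN(0,1,1)$ both variables read freely and may cross. So this procedure translates into clauses as in Lemma~\ref{lem:game}, and its language is in $\GRID(0,1,1)$. We have $\rho_m=\rho$ and $|U||V|=4^g$, whereas $B=2^gg^{O(1)}$.

\smallskip
2) Let $U=\{0,1\}^g$ and $V=\{0\}$. In a game of type $(1,1)$, the right head goes to the end of a guessed $u_i$. The two heads then move inwards and check that $u$ is the reversal of $u_i$. Every subset of $U\times V$ is obtained. We have $|U||V|=2^g$, whereas $B=\ell g^{\ell-1}$.

\smallskip
3) Let $s$ be a large power of $2$. Let $U=\{0,1\}^g$ with $g=k\log_2s$, and let $V$ be the set of words
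\[
0^{s-t_1}1^{t_1}\cdots0^{s-t_{k-1}}1^{t_{k-1}},\qquad 1\le t_1,\dots,t_{k-1}<s .
\]
A game of type $(0,k)$ loads $t_1,\dots,t_{k-1}$ into its counters while crossing $v$. It guesses an entry and checks that $v_i=v$ by emptying the counters. It then universally chooses a letter of $u_i$, remembers it, and keeps in a counter its distance from the right end of $u_i$. Finally it moves to $u$, counts down and compares the two letters. Thus $\rho_m=\rho$. We have $|U||V|=\Theta(s^{2k-1})$, whereas $r<k$ gives $B=O(g^\ell s^{2k-2})$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{th:order} for $c'=0$]
Suppose $(\ell,r,c)\not\preceq(\ell',r',0)$. If $c\ge1$, the type $(\ell,r,c)$ lies above $(0,1,1)$ or $(1,0,1)$, and we apply Lemma~\ref{lem:sep}(1) or its mirror image. If $c=0$, we may assume $r>r'$ by mirror symmetry. For $r\ge2$, apply part~(3) with $k=r$. For $r=1$, we have $\ell\ge1$ and $r'=0$, and part~(2) applies.
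\end{proof}

\begin{corollary}
Some context-free language belongs to none of the classes $\GRID(\ell,r,0)$.
\end{corollary}

\begin{proof}
Take the words $u\,[\,m_1\#u^R\$v^R\#m_2\,]\,v$, where $u,v\in\{0,1\}^*$ and $m_1,m_2$ are arbitrary. They form a concatenation of two linear languages, and the count of Lemma~\ref{lem:sep}(1) applies to it.
\end{proof}

\subsection{Separations under SETH}

In the problem $K$-OV, we are given $K$ lists of $M$ vectors of $\{0,1\}^D$. We ask whether one vector can be chosen from each list so that the coordinatewise product of the chosen vectors is zero. The notation $O^*$ hides factors polynomial in $D$ and $\log M$.

SETH implies that for no fixed $K\ge2$ can $K$-OV be solved in time $O^*(M^{K-1})$. This is the reduction of Williams~\cite{W}. Split the $N$ variables of a $q$-CNF formula into $K$ equal groups. For each assignment of a group, list the vector that has a $0$ exactly at the clauses which this assignment satisfies. A zero product is then a satisfying assignment. Since $M=2^{\lceil N/K\rceil}$ and $D=O(N^q)$, such an algorithm would solve $q$-SAT in time $2^{(1-1/K)N}N^{O(q)}$ for every $q$.

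\begin{lemma}\label{lem:ov}
Let $k=\ell+r\ge2$. An instance of $k$-OV can be encoded, in time $O^*(M)$, by a word $m$ of length $O(MD)$ with the following properties.
\begin{enumerate}
\item[(a)] A fixed language of $\GRID(\ell,r,0)$ contains $m$ if and only if the instance is positive.
\item[(b)] If $\ell=0$, a fixed language of $\GRID(0,k,0)$ contains $um$, for $u\in\{0,1\}^D$, if and only if the product of $u$ with some choice of one vector per list is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $m$ has two parts with a separator between them, over an alphabet disjoint from $\{0,1\}$. Read from right to left, the right part consists of $MD$ padding letters followed by $r$ lists. Each list is written as $M$ blocks of $D$ bits. The first bit of each list and the first and last bits of each block are marked. The left part holds the other $\ell$ lists in the same way, read from left to right. A part with no list is empty.

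(a) We describe a game of type $(\ell,r)$. While crossing its padding, each head loads its counters with guessed values less than $MD$. It then goes to a guessed bit of its first list. Every list now has a \emph{current bit}. In the first list of a head, this is the bit under the head. In each further list, it is the bit whose offset is held by the corresponding counter. A separate branch can inspect any current bit, by moving to the start of its list and counting down.

The game checks universally that all the current bits begin a block. This selects one vector per list. It then repeatedly branches universally into two tasks:
\begin{itemize}
\item guess a list and verify that its current bit is $0$;
\item accept if the current bits end their blocks, which is visible under a head; otherwise advance each head by one letter, increment all the counters, and repeat.
\end{itemize}
The game accepts exactly when some selection has a $0$ in every coordinate.

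(b) In the first task, at coordinate $t$, also allow the game to verify that the $t$th bit of $u$ is $0$. The head goes to the current bit of the second list, which empties a counter. In this counter it measures the distance $D-t$ to the end of the block. It then goes to the last bit of $u$ and moves $D-t$ letters further.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{th:order} under SETH]
Suppose that $\GRID(\ell,r,c)\subseteq\GRID(\ell',r',c')$. We may assume $c'\ge1$. With $d'=\ell'+r'+c'$, the relation $(\ell,r,c)\preceq(\ell',r',c')$ is equivalent to the four inequalities
\[
d\le d',\qquad r+c\le r'+c',\qquad\ell+c\le\ell'+c',\qquad c\le c' .
\]
We show that the failure of any of them refutes SETH.

\medskip\noindent\textbf{1) $d>d'$.}
We have $(\ell,r+c,0)\preceq(\ell,r,c)$. So the language of Lemma~\ref{lem:ov}(a) for this type is accepted by a grid of dimension $d'$. Simulating the grid solves $d$-OV in time $O^*(M^{d'})$, and $d'\le d-1$.

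\medskip\noindent\textbf{2) $r+c>r'+c'$, or its mirror image.}
Put $k=r+c\ge2$. Since $(0,k,0)\preceq(\ell,r,c)$, the language of Lemma~\ref{lem:ov}(b) belongs to $\GRID(\ell',r',c')$. Take an instance of $K$-OV with $K=k+d'$, and encode its first $k$ lists by $m$. Let $U$ be the set of products of one vector from each of the other $d'$ lists, so that $|U|\le M^{d'}$. The instance is positive if and only if $um$ is accepted for some $u\in U$. Apply Lemma~\ref{lem:cut}(b), with the last letter of $m$ as the only suffix. It answers the question in time $O^*(M^{d'+r'+c'})$, and $d'+r'+c'\le K-1$.

\medskip\noindent\textbf{3) $c>c'$.}
Put $k=c\ge2$. By Section~\ref{sec:ca}, the language of Lemma~\ref{lem:ov}(b) is accepted by a real-time IA of dimension $k-1$. Consider a CA of the same dimension with parallel input $umv$, where $u,v\in\{0,1\}^D$. In linear time, it replaces $u$ by the coordinatewise product of $u$ and $v$, erases $v$, and shifts the resulting word into the cell $0$ while simulating the IA. Its language belongs to $\GRID(0,0,k)\subseteq\GRID(\ell,r,c)$, hence to $\GRID(\ell',r',c')$.

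Take an instance of $K$-OV with $K=k+2d'$, and encode its first $k$ lists by $m$. Form $U$ from the next $d'$ lists and $V$ from the last $d'$ lists, as above. The instance is positive if and only if $\rho_m\ne\emptyset$. Lemma~\ref{lem:cut}(b) computes $\rho_m$ in time $O^*(M^{2d'+c'})$, and $2d'+c'\le K-1$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The three logics of Grandjean and Grente belong to one family, indexed by the numbers of left variables, right variables and clocks. With its mirror images and linear time, this family exhausts the straight placements of a word on a grid. In the plane there are six types: the three of~\cite{GG}, the reversals of $\mathtt{RealTime_{CA}}$ and of $\mathtt{RealTime_{IA}}$, and linear time.

Two points remain open. First, we have not been able to remove SETH from Theorem~\ref{th:order} when $c'\ge1$. Already for the types $(0,0,2)$ and $(0,1,1)$, this would separate linear time from real time on one-dimensional CA, a problem that goes back to Smith~\cite{Smith}.

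Second, Theorem~\ref{th:inv} shows that arbitrary cones give at most $(d+1)^4$ classes in dimension $d$, but Theorem~\ref{th:order} compares only the cubic ones. We do not know whether the entry $\dim(E_a\cap E_b)$ can be omitted from the signature.

\end{document}
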